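\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\mathrm{Conv}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mle}{\widehat{f}_n}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Faster Algorithm and Hardness for Log-Concave Maximum Likelihood via Acceptance Probabilities}
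\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of computing the multivariate log-concave maximum likelihood estimator depends on the accuracy $\eps$. For points in $\mathbb{Q}^d$ of total bit length $L$, we give an algorithm that comes within an additive $\eps$ of the maximum log-likelihood in time $\eps^{-1}\poly(L,\log(1/\eps))$. Previous guarantees scaled as $\eps^{-2}$ or worse. We also answer the question of Axelrod, Diakonikolas, Sidiropoulos, Stewart and Valiant of whether the dependence can be made polylogarithmic: it can if and only if $\#\mathsf{P}$ is solvable in polynomial time. Both results come from reductions, one in each direction, between likelihood maximization with error $\eps$ and estimating the acceptance probability of a circuit with error about $\sqrt{\eps}$. These show that our exponent of $\eps$ is optimal unless Monte Carlo sampling can be beaten by a polynomial factor on all shallow circuits.
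\end{abstract}

\section{Introduction}

This paper concerns maximum likelihood estimation over the following class.

\begin{definition}[Log-concave Density]
A probability density $f$ on $\R^d$ is \emph{log-concave} if $\ln f:\R^d\to[-\infty,\infty)$ is concave and upper semi-continuous. The set of these densities is denoted by $\mathcal{F}_d$.
\end{definition}

The maximum likelihood estimator (MLE) over $\mathcal{F}_d$ needs no tuning~\cite{CSS10} and has nearly optimal sample complexity~\cite{CDSS18,KDR19}. Axelrod, Diakonikolas, Sidiropoulos, Stewart and Valiant~\cite{ADSSV19} showed that, for $n$ points, its log-likelihood can be matched up to an additive $\eps$ in time $\poly(n,d,1/\eps)$. Their method takes on the order of $\eps^{-2}$ stochastic subgradient steps. Each step calls a sampler whose time bound is a further polynomial in $1/\eps$. They asked whether time $\poly(n,d,\log(1/\eps))$ is achievable, as it is for many convex programs. We address this as part of a broader question:
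\begin{center}
\emph{How does the time needed to compute the log-concave MLE depend on the accuracy?}
\end{center}

\subsection{Our Results and Techniques}

The input is a sequence $X_1,\ldots,X_n\in\mathbb{Q}^d$ whose convex hull has nonempty interior. We count bit operations and write $L$ for the bit length of the input.

\begin{definition}[Log-concave MLE]
The \emph{log-concave MLE} $\mle$ is the maximizer of $\ell(f)=\sum_{i=1}^n\ln f(X_i)$ over $\mathcal{F}_d$. An \emph{$\eps$-solution} is a vector $y\in\mathbb{Q}^n$, of bit length $\poly(L,\log(1/\eps))$, whose tent density $p_y$ satisfies $\ell(p_y)\ge\ell(\mle)-\eps$.
\end{definition}

Tent densities are defined in Section~\ref{sec:prelim}. They are also the output format of~\cite{ADSSV19}. The normalizing constant of $p_y$ is not part of the output.

\begin{theorem}[Main Result]\label{thm:main}
There is a randomized algorithm that, given $X_1,\ldots,X_n$ and $0<\eps,\tau<1$, runs in time
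\[
\eps^{-1}\cdot\poly\big(L,\log(1/\eps),\log(1/\tau)\big)
\]
and returns an $\eps$-solution with probability at least $1-\tau$.
\end{theorem}

The algorithm draws $\widetilde O(n^6d^2/\eps)$ samples from tent densities, each at a cost polylogarithmic in $1/\eps$. The number of steps in~\cite{ADSSV19}, rescaled from average to total log-likelihood, is $\widetilde O(n^6d^2/\eps^2)$.

Our second theorem explains where the factor $\eps^{-1}$ comes from. For a Boolean circuit $C$, let $\acc(C)$ be the fraction of inputs that $C$ accepts. A \emph{threshold circuit} consists of NOT gates and gates of unbounded fan-in that test whether at least a given number of their inputs equal $1$. Its size is the number of inputs plus the number of wires.

\begin{theorem}[Reductions in Both Directions]\label{thm:red}
\leavevmode
\begin{itemize}
\item[(a)] An $\eps$-solution can be computed in deterministic time $\poly(L,\log(1/\eps))$, given an oracle that estimates $\acc(C)$ for Boolean circuits within an additive $\delta=\Omega(\sqrt{\eps}/(n^2d))$.
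\item[(b)] For a threshold circuit $C$ of size $s$ and depth $D$, the value $\acc(C)$ can be estimated within an additive $\delta$ in deterministic time $\poly(s,\log(1/\delta))$, given an oracle for $\eps$-solutions with $\eps\ge\delta^2/s^{O(D)}$.
\end{itemize}
Both reductions also work, with bounded error, when the oracle has bounded error.
\end{theorem}

This answers the question of~\cite{ADSSV19}.

\begin{corollary}[High Precision]\label{cor:sharp}
Computing an $\eps$-solution with $\eps$ given in binary is $\#\mathsf{P}$-hard. A deterministic algorithm with running time $\poly(L,\log(1/\eps))$ exists if and only if $\mathsf{P}^{\#\mathsf{P}}=\mathsf{P}$. A randomized one exists if and only if $\mathsf{P}^{\#\mathsf{P}}=\mathsf{BPP}$.
\end{corollary}

To pin down the exponent of $\eps$ we need a quantitative assumption. Consider estimating $\acc(C)$ within $2^{-m/2}$ for a circuit with $m$ inputs. Sampling and exhaustive enumeration both use about $2^m$ evaluations, and this many are necessary if $C$ is a black box~\cite{CEG95}. We assume that seeing the circuit does not help much.

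\begin{hypothesis}\label{hyp}
For every $c>0$ there is a constant $b$ such that no randomized $O(2^{(1-c)m})$-time algorithm estimates $\acc(C)$ within $2^{-m/2}$ for all threshold circuits with $m$ inputs, size at most $m^b$ and depth at most $\sqrt m$.
\end{hypothesis}

\begin{corollary}[The Exponent]\label{cor:exp}
Say that an algorithm has \emph{exponent} $\gamma>0$ if it computes $\eps$-solutions in time $\eps^{-\gamma}\poly(L,\log(1/\eps))$.
\begin{itemize}
\item[(1)] Under Hypothesis~\ref{hyp}, the least exponent of a randomized algorithm is $1$. Conversely, if $\acc(C)$ can be estimated within $\delta$ in time $\delta^{-2\gamma}\poly(s)$ for all circuits of size $s$, then exponent $\gamma$ is achievable.
\item[(2)] There is a quantum algorithm of exponent $1/2$. A randomized or quantum algorithm of exponent $\gamma<1/2$ would give one of the same kind that counts the solutions of polynomial-size CNF formulas on $m$ variables in time $2^{2\gamma m}\poly(m)$.
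\item[(3)] A deterministic algorithm of any finite exponent would estimate $\acc(C)$ for constant-depth threshold circuits in deterministic time $\poly(s,1/\delta)$.
\end{itemize}
\end{corollary}

Hypothesis~\ref{hyp} is a strong assumption. The converse in (1) shows that its analogue for general circuits, in terms of $s$ and $\delta$, is necessary for exponent $1$ to be optimal. Theorems~\ref{thm:main} and~\ref{thm:red} and Corollary~\ref{cor:sharp} use no hypothesis.

\paragraph{Technical Overview}
We keep the convex program of~\cite{ADSSV19}, whose subgradients are expectations under the current density. The objective is not smooth, but we show that it grows quadratically: a point with optimality gap $G\le1$ lies within $O(nd\sqrt G)$ of an optimum. An error $\xi$ in a subgradient therefore costs only $O(\xi nd\sqrt G)$. Subgradients accurate to about $\sqrt\eps$ thus suffice for the ellipsoid method to reach gap $\eps$, and each needs about $1/\eps$ samples.

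The lower bound faces two obstacles. First, exact volume computation is known to be hard, but an $\eps$-solution reveals no volume. It gives only the shape of an unnormalized density. We show that the MLE is exactly log-linear on the convex hull when the data cluster near the vertices of a suitable polytope. Its slope then indicates how far the sample mean is from the centroid of the hull. Moving interior data points changes the mean but not the hull, so we can locate the centroid to accuracy about $\sqrt\eps$.

Second, a tight exponent requires a circuit to be encoded in a centroid with almost no loss of accuracy. We build polytopes $Q_\lambda$ for which one coordinate of the centroid is proportional to $1+\acc(C)\lambda^q+\cdots$, where $q=O(D)$. Taking $\lambda$ as small as $\delta$ would lose a power of $\delta$. Instead we show that this coordinate is analytic and bounded on a disc of radius $1/\poly(s)$, and extrapolate to $\lambda=0$.

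\subsection{Related Work}

Cule, Samworth and Stewart~\cite{CSS10} showed that the MLE is a tent density and computed it using triangulations, which can have exponentially many cells. The first polynomial time algorithm is that of~\cite{ADSSV19}, from which we take the convex program and its subgradients. Chen, Mazumder and Samworth~\cite{CMS} obtained error $\widetilde O(1/T)$ after $T$ iterations by smoothing, and also bounded the error in the log-density. Their iterations use integration grids of growing size. With random grids, their bound requires on the order of $\eps^{-2}$ grid points in total.

We know of no earlier computational hardness result for the log-concave MLE. Grosdos et al.~\cite{GHKKSS} showed that it can be transcendental. Robeva, Sturmfels and Uhler~\cite{RSU19} showed that the weighted MLE is uniform when the weights lie in the cone over the secondary polytope. Our Lemma~\ref{lem:linear} is a quantitative statement of this type. The volume~\cite{DF88} and the centroid~\cite{Rad07} of a polytope are $\#\mathsf{P}$-hard to compute, and the encoding of circuits as linear programs goes back to~\cite{DLR79}.

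Our algorithm uses the accuracy certificates of Nemirovski, Onn and Rothblum~\cite{NOR10}. Sidford and Zhang~\cite{SZ23} combined cutting planes with quantum mean estimation for general stochastic convex programs. Our sampler pairs a grid walk~\cite{AK91,FKP94} with a Lipschitz extension and rejection, as in~\cite{BST14}.

The hardness of quantum counting relevant to Corollary~\ref{cor:exp}(2) is studied in~\cite{BPS21,CCKPS}. We do not use the Exponential Time Hypothesis or its strong form, against which refutations were recently announced~\cite{OAI26,Cla26}. As far as we know, those algorithms give no saving for formulas or circuits of arbitrary polynomial size.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.}
Let $S=\ch(X_1,\ldots,X_n)$. Points may repeat. We write $\one$ for the all-ones vector, $e_j$ for a coordinate vector, $\cen(Q)$ for the centroid of $Q$, and $f(E)$ for the mass that a density $f$ gives to a set $E$. We use the seminorm $\|v\|_\circ=\min_{t\in\R}\|v-t\one\|_1$. It satisfies $|v_i-v_j|\le\|v\|_\circ$, and $\ip{u}{v}\le\|u\|_\infty\|v\|_\circ$ whenever $\ip{u}{\one}=0$.

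\medskip
\noindent{\bf Tent Densities.}
For $y\in\R^n$, the \emph{tent function} is
\begin{equation}\label{eq:lp}
h_y(x)=\max\Big\{\ip{\alpha}{y}:\ \alpha\ge0,\ \textstyle\sum_i\alpha_i=1,\ \sum_i\alpha_iX_i=x\Big\},
\end{equation}
with $h_y=-\infty$ outside $S$. It is the least concave function with $h_y(X_i)\ge y_i$ for all $i$. Put
\[
A(y)=\ln\int e^{h_y},\qquad p_y=e^{h_y-A(y)},\qquad F(y)=nA(y)-\sum_iy_i .
\]
We call $p_y$ a \emph{tent density}. Adding a multiple of $\one$ to $y$ changes neither $p_y$ nor $F(y)$. We have $\ell(p_y)\ge-F(y)$. Equality holds after each $y_i$ is replaced by $h_y(X_i)$, which leaves $h_y$ unchanged.

\begin{fact}[\cite{CSS10}]
The log-concave MLE exists, is unique, and is a tent density.
\end{fact}

Hence $y^*_i=\ln\mle(X_i)$ defines a minimizer of $F$, with $h^*:=h_{y^*}=\ln\mle$ and $A(y^*)=0$. The \emph{gap} $G(y)=F(y)-F(y^*)$ is an upper bound on $\ell(\mle)-\ell(p_y)$.

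Requiring a tent as output is a mild restriction. If $f\in\mathcal{F}_d$ and $y_i=\ln f(X_i)+t$ for a constant $t$, then $h_y\le\ln f+t$, so $F(y)\le-\ell(f)$. Perturbing each $y_i$ by $\eps/n$ changes $F$ by at most $2\eps$. Thus our lower bounds extend to any output from which the ratios $f(X_i)/f(X_j)$ can be efficiently computed to this precision.

\medskip
\noindent{\bf Regular Subdivisions.}
Let $T_y(x)$ be the lexicographically largest optimal $\alpha$ in \eqref{eq:lp}. This is the \emph{polyhedral statistic} of~\cite{ADSSV19} with a fixed rule for ties, and it is computable by linear programming. The rule amounts to perturbing $y$ by $(t,t^2,\ldots,t^n)$ for small $t>0$, which refines the subdivision of $S$ induced by $h_y$ to a triangulation with vertices among the data. The vector $T_y(x)$ lists the barycentric coordinates of $x$ in this triangulation.

For all $z$ we have $h_z(x)\ge h_y(x)+\ip{T_y(x)}{z-y}$. By Jensen's inequality, $F(z)\ge F(y)+\ip{g(y)}{z-y}$, where
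\[
g(y)=n\,\E_{x\sim p_y}[T_y(x)]-\one .
\]
So $F$ is convex with subgradient $g(y)$. Note that $\ip{g(y)}{\one}=0$ and $\|g(y)\|_1\le2n$.

\section{Quadratic Growth of the Convex Program}\label{sec:growth}

Both reductions rest on the following lemma.

\begin{lemma}[Quadratic Growth]\label{lem:growth}
Let $K=800nd$. For every $y\in\R^n$,
\[
\|y-y^*\|_\circ\le K\big(\sqrt{G(y)}+G(y)\big).
\]
\end{lemma}

The idea is that a small gap makes $p_y$ close to $\mle$ in Hellinger distance. If $y_i$ were much larger than $y_i^*$, concavity would force the two log-densities apart on a constant fraction of the cells around $X_i$. Optimality gives those cells mass at least $1/n$.

In this section $\E$ denotes expectation over $x\sim\mle$, and $R_i=\max_jy^*_j-y^*_i$. We need two consequences of optimality. In the first, parts (1) and (2) are known~\cite{DSS11}, and part (3) applies a standard entropy bound~\cite{BM11}. We include the short proofs.

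\begin{lemma}\label{lem:range}
We have (1) $\E h^*=\frac1n\sum_iy_i^*$, (2) $\E h_y\ge\frac1n\sum_iy_i$ for every $y$, and (3) $\sum_iR_i\le nd$.
\end{lemma}

\begin{proof}
The function $t\mapsto F((1+t)y^*)=n\ln\E e^{th^*}-(1+t)\sum_iy_i^*$ has a minimum at $t=0$, which gives (1). For $t>0$ we have $h_{y^*+ty}\le h^*+th_y$. Thus $0\le G(y^*+ty)\le n\ln\E e^{th_y}-t\sum_iy_i$, and letting $t\to0$ gives (2).

For (3), let $M=y_j^*$ be the largest entry of $y^*$, and let $H(x)=(1-t)x+tX_j$ with $0<t<1$. By concavity and Jensen's inequality,
\[
1\ge\mle(H(S))\ge(1-t)^d\,\E e^{t(M-h^*)}\ge(1-t)^de^{t(M-\E h^*)}.
\]
Letting $t\to0$ gives $M-\E h^*\le d$. Now apply (1).
\end{proof}

\begin{lemma}\label{lem:star}
Let $\St_i$ be the set of $x\in S$ such that $h^*$ is affine on the segment from $X_i$ to $x$. Then $\mle(\St_i)\ge1/n$.
\end{lemma}

\begin{proof}
Fix $x\in S$. The function $t\mapsto h_{y^*+te_i}(x)$ is a maximum of finitely many affine functions with slopes in $[0,1]$. Its right derivative $a(x)$ at $0$ is the largest value of $\alpha_i$ among the optimal solutions of \eqref{eq:lp} for $y^*$.

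Suppose $a(x)>0$. An optimal dual solution is an affine function that dominates $h^*$ and agrees with it at $x$. By complementary slackness it also agrees with $h^*$ at $X_i$, so concavity gives $x\in\St_i$. The right derivative of $F(y^*+te_i)$ at $0$ is nonnegative, and therefore $0\le n\E a-1\le n\mle(\St_i)-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Shift $y$ so that $A(y)=0$. Then $G:=G(y)=\sum_i(y_i^*-y_i)$. Let $\Delta=h_y-h^*$, so that $\E e^\Delta=1$. By Lemma~\ref{lem:range},
\[
\E(1-e^{\Delta/2})^2=2-2\E e^{\Delta/2}\le-\E\Delta\le G/n .
\]
If $0<u\le1$ and $|\Delta|\ge u$, then $|1-e^{\Delta/2}|\ge u/3$. So the set $B_u=\{x\in S:|\Delta(x)|\ge u\}$ satisfies
\begin{equation}\label{eq:markov}
\mle(B_u)\le 9G/(nu^2).
\end{equation}

Suppose first that $G<1/36$. Fix $i$ with $t:=y_i-y_i^*>0$. Put $\rho=1/(2(d+R_i))$ and $H(x)=(1-\rho)x+\rho X_i$. For $x\in\St_i$ we have $h^*(Hx)=(1-\rho)h^*(x)+\rho y_i^*$. This has two consequences. Since $h_y$ is concave,
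\[
\Delta(Hx)\ge(1-\rho)\Delta(x)+\rho t\qquad(x\in\St_i).
\]
Also, for measurable $E\subseteq\St_i$,
\[
\mle(H(E))\ge(1-\rho)^de^{-\rho R_i}\mle(E)\ge\mle(E)/e .
\]
Take $u=\min(1,\rho t/2)$. The first inequality shows that $H$ maps $\St_i\setminus B_u$ into $B_u$. The second, with Lemma~\ref{lem:star} and \eqref{eq:markov}, then gives
\[
1/n\le\mle(\St_i)\le(1+e)\mle(B_u)\le36G/(nu^2).
\]
So $u\le6\sqrt G<1$, which means that $t\le24(d+R_i)\sqrt G$. By Lemma~\ref{lem:range}(3), the positive entries of $y-y^*$ sum to at most $48nd\sqrt G$. All its entries sum to $-G$, so
\[
\|y-y^*\|_1\le96nd\sqrt G+G\le97nd\sqrt G .
\]

If $G\ge1/36$, let $y'=y^*+(y-y^*)/(64G)$. By convexity, $G(y')\le1/64$. The first case gives $\|y-y^*\|_\circ=64G\|y'-y^*\|_\circ\le776ndG$.
\end{proof}

\section{Algorithm and Detailed Analysis}\label{sec:alg}

We may assume that $\eps$ is a power of $1/4$. By Lemma~\ref{lem:range}(3), the box $\cY=[-nd,0]^n$ contains a minimizer $y^\circ$ of $F$, namely a shift of $y^*$. We search it with the finite-precision ellipsoid method.

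\begin{fact}[{\cite[Theorem 3.2.1]{GLS88}}]\label{fact:ell}
Given $n$ and rationals $0<\zeta<1<R$, the central-cut ellipsoid method adaptively queries $O(n^2\log(2R/\zeta))$ points $y^{(t)}\in\mathbb{Q}^n$, each of bit length $\poly(n,\log(R/\zeta))$. Each query is answered by a nonzero rational vector $a^{(t)}$. Whatever the answers, the set
\[
\{z:\|z\|_2\le R,\ \ip{a^{(t)}}{z-y^{(t)}}\le0\text{ for all }t\}
\]
has volume less than $\zeta^n$. The running time is polynomial in $n$, $\log(R/\zeta)$ and the lengths of the answers.
\end{fact}

\begin{algorithm}[H]
\caption{EllipsoidMLE$(X_1,\ldots,X_n,\eps)$}\label{alg:main}
\begin{algorithmic}
\State $\xi\gets\sqrt\eps/(4K)$;\quad $\zeta\gets\eps/(12n)$;\quad $R\gets n^2d$;\quad $J\gets\emptyset$
\For{each query $y^{(t)}$ of the ellipsoid method}
  \If{$y^{(t)}\notin\cY$} answer with the outer normal of a violated constraint of $\cY$
  \Else
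    \State compute $v$ with $\|v-\E_{p_{y^{(t)}}}T_{y^{(t)}}\|_\infty\le\xi/(2n)$ \Comment{Using Lemma~\ref{lem:sample}}
    \State $\hat g^{(t)}\gets nv-\ip{v}{\one}\one$;\quad $J\gets J\cup\{t\}$
    \State answer with $\hat g^{(t)}$, or leave the loop if $\hat g^{(t)}=0$
  \EndIf
\EndFor
\State find a probability vector $\omega$ on $J$ minimizing $\max_{z\in\cY}\sum_{t\in J}\omega_t\ip{\hat g^{(t)}}{y^{(t)}-z}$ \Comment{A linear program}
\State \Return $\sum_{t\in J}\omega_ty^{(t)}$
\end{algorithmic}
\end{algorithm}

\subsection{The Ellipsoid Method with Inexact Subgradients}

\begin{lemma}\label{lem:correct}
The output of Algorithm~\ref{alg:main} has gap at most $\eps$.
\end{lemma}

\begin{proof}
For $t\in J$ we have $\ip{\hat g^{(t)}}{\one}=0$ and $\|\hat g^{(t)}-g(y^{(t)})\|_\infty\le\xi$. In particular $\|\hat g^{(t)}\|_1\le3n$. The set $J$ is nonempty, since otherwise all of $\cY$ would satisfy every cut.

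We claim that the final linear program has value at most $\eps/4$. This is clear if some $\hat g^{(t)}$ is zero. Otherwise, if the claim fails, the minimax theorem gives $z\in\cY$ with $\ip{\hat g^{(t)}}{y^{(t)}-z}>\eps/4$ for all $t\in J$. Every $z'\in\cY$ with $\|z'-z\|_\infty\le\zeta$ then satisfies all the cuts. These points contain a cube of side $\zeta$, contrary to Fact~\ref{fact:ell}.

Write $G_t=G(y^{(t)})$. The subgradient inequality and Lemma~\ref{lem:growth} give
\[
G_t\le\ip{g(y^{(t)})}{y^{(t)}-y^\circ}\le\ip{\hat g^{(t)}}{y^{(t)}-y^\circ}+\xi K(\sqrt{G_t}+G_t).
\]
Let $\bar G=\sum_t\omega_tG_t$. Averaging, and using $\xi K=\sqrt\eps/4$ and the concavity of the square root, we obtain
\[
\bar G\le\tfrac14\big(\eps+\sqrt{\eps\bar G}+\bar G\big).
\]
This forces $\bar G\le\eps$. By convexity, the gap of the output is at most $\bar G$.
\end{proof}

\subsection{Efficient Sampling}

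It remains to estimate the mean of the polyhedral statistic. The bias of the sampler must enter its running time only logarithmically.

\begin{lemma}[Efficient Sampling]\label{lem:sample}
Given the data, a rational $y\in\cY$ and $0<\delta<1$, a randomized algorithm outputs a vector $\widetilde T\in[0,1]^n$ with dyadic entries such that $\|\E\widetilde T-\E_{p_y}T_y\|_\infty\le\delta$. Its worst-case running time is polynomial in $L$, the bit length of $y$, and $\log(1/\delta)$.
\end{lemma}

We use the following mixing bound.

\begin{fact}[\cite{AK91,FKP94}]\label{fact:walk}
Let $\phi$ be concave and $\Lambda$-Lipschitz in the $\ell_\infty$ norm on a cube in $\R^d$ tiled by $M^d$ cells of side $1/\Lambda$. Consider the lazy nearest-neighbor Metropolis walk on the cell centers whose stationary distribution is proportional to $e^\phi$. From any start, it is within total variation distance $\delta$ of stationarity after $\poly(d,M,\log(1/\delta))$ steps.
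\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
\emph{Step 1: Rounding.} Take a nondegenerate simplex with vertices among the data. While exchanging one vertex for a data point more than doubles the volume, make the exchange. This ends after $\poly(L)$ rounds, and then all data points have barycentric coordinates in $[-2,2]$. Map the simplex affinely to the one with vertices $-\one$ and $-\one+2de_j$, $j\in[d]$. This preserves the law of $T_y$ under $p_y$, and now
\[
[-1,1]^d\subseteq S\subseteq[-5d,5d]^d .
\]

\emph{Step 2: A Lipschitz envelope.} Let $B=nd$, so that $-B\le h_y\le0$ on $S$. Put $\rho=1/(d+B)$, $\Lambda=2/\rho$ and
\[
\phi(x)=\max_{x'\in S}\big(h_y(x')-\Lambda\|x-x'\|_\infty\big).
\]
This function is concave, $\Lambda$-Lipschitz, at least $h_y$, and computable by linear programming. Given $x$, let $x'$ attain the maximum, and choose the integer $j\ge1$ with $(j-1)\rho\le\|x-x'\|_\infty<j\rho$. The point $x/(1+j\rho)$ is a convex combination of $x'$ and a point of $[-1,1]^d$, with weight $j\rho/(1+j\rho)$ on the latter. Hence $h_y(x/(1+j\rho))\ge h_y(x')-j\rho B$, and so
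\[
\phi(x)\le h_y\big(x/(1+j\rho)\big)+j\rho B-2(j-1).
\]
Summing over the possible $j$ and using $(1+j\rho)^d\le e^{j\rho d}$, we get
\[
\int e^\phi\le\sum_{j\ge1}e^{j-2(j-1)}\int e^{h_y}\le5\int e^{h_y}.
\]

\emph{Step 3: Rejection.} Tile $[-5d,5d]^d$ by cells of side $1/\Lambda$. Choose a cell, with center $z$, with probability proportional to $e^{\phi(z)}$. Choose $x$ uniformly in that cell, and accept it with probability $\exp(h_y(x)-\phi(z)-1/2)\le1$. An accepted point has law $p_y$. By Step 2, a trial accepts with probability at least $1/(5e)$. We make $O(\log(1/\delta))$ trials, drawing each cell by Fact~\ref{fact:walk}. We output $T_y(x)$ for the first accepted $x$, or $0$ if there is none.

\emph{Step 4: Finite precision.} Polynomially many bits suffice for the transition and acceptance probabilities. We also replace $x$ by a rational point $\tilde x$ with $\|x-\tilde x\|_\infty\le2^{-b}$, by truncating its position within the cell. The data span at most $2^n$ hyperplanes. The probability that $x$ is within $\ell_\infty$ distance $2^{-b}$ of one of them is at most $2^{n+1-b}d\Lambda$. Outside this event, either $x$ and $\tilde x$ both lie outside $S$, or they lie in the same simplex of the triangulation that defines $T_y$. On that simplex, $T_y$ and $h_y=\ip{T_y}{y}$ are affine, with coefficients at most $2^{\poly(L)}$ by Cramer's rule. So with $b=\poly(L,\log(1/\delta))$, and with the output rounded to $b$ bits, the total bias is at most $\delta$.
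\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:red}(a)]
Let $\delta=\xi/(4n)=\Theta(\sqrt\eps/(n^2d))$. Algorithm~\ref{alg:main} has $N=O(n^2\log(nd/\eps))$ iterations. In each one, it suffices to estimate every coordinate of $\E\widetilde T$ within $\delta$, where $\widetilde T$ is given by Lemma~\ref{lem:sample}. All other work takes time $\poly(L,\log(1/\eps))$.

By Hoeffding's inequality, $O(\delta^{-2}\log(nN/\tau))$ samples per iteration make all the estimates correct with probability at least $1-\tau$. This proves Theorem~\ref{thm:main}.

Alternatively, $\E\widetilde T_i$ is the acceptance probability of a polynomial-size circuit. The circuit runs the sampler on its input bits and compares $\widetilde T_i$ with a uniform dyadic number read from further input bits. This proves Theorem~\ref{thm:red}(a). An oracle with bounded error is handled by taking medians.
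\end{proof}

\section{Hardness of Computing the MLE}\label{sec:hard}

We now prove Theorem~\ref{thm:red}(b). Fix a threshold circuit $C$ with $m\ge1$ inputs, size $s\ge2$ and depth $D\ge1$.

\subsection{From Circuits to Centroids}

We first rewrite $C$ as a network on values $v_1,\ldots,v_d$. The indices $I=\{1,\ldots,m\}$ are \emph{inputs}, with $v_i\in\{\pm1\}$. The indices $U=\{m+1,\ldots,d\}$ are \emph{units}, and each unit $c$ computes
\[
v_c=\max\Big(0,\ b_{c0}+\sum_{j=1}^db_{cj}v_j\Big)
\]
from earlier values. The $i$-th input bit of $C$ is the unit $\max(0,v_i)$. A NOT gate is $\max(0,1-v)$. The test $v_{j_1}+\cdots+v_{j_l}\ge t$ uses two units, $u=\max(0,t-v_{j_1}-\cdots-v_{j_l})$ and $\max(0,1-u)$. Thus $d\le3s$, and
\begin{equation}\label{eq:inhib}
\sum_{j=0}^d|b_{cj}|\le W:=2s,\qquad b_{cj}\le0\ \text{ for all }c,j\in U .
\end{equation}
Give the index $0$ and the inputs level $0$. Give each unit $c$ the level $\lev(c)$ that is one more than the highest level it reads. Number the units so that $v_d$ is the output of $C$, and let $q=\lev(d)\le2D+1$.

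Let $\Omega=\{x\in\R^d:x_c\ge0\text{ for all }c\in U\}$. Our base polytope is
\[
Q_0=\{x\in\Omega:\|x\|_1\le1\}=\ch\big(\{\pm e_i\}_{i\in I}\cup\{e_c\}_{c\in U}\big).
\]
For each unit $c$ define
\[
\sigma_c(\lambda)=1-\lambda^{\lev(c)}b_{c0}-\sum_{j\in U}\lambda^{\lev(c)-\lev(j)}b_{cj},\qquad
w_c(\lambda)=\frac{e_c-\sum_{j=1}^d\lambda^{\lev(c)-\lev(j)}b_{cj}e_j}{\sigma_c(\lambda)} .
\]
Only positive powers of $\lambda$ multiply nonzero coefficients, so $|\sigma_c(\lambda)-1|\le W|\lambda|$ for complex $|\lambda|\le1$. For $0<\lambda\le1/(2W)$, let $Q_\lambda=\ch(Q_0\cup\{w_c(\lambda)\}_{c\in U})$. By \eqref{eq:inhib},
\begin{equation}\label{eq:sandwich}
w_c(\lambda)\in\Omega,\qquad\|w_c(\lambda)-e_c\|_1\le4W\lambda,\qquad Q_0\subseteq Q_\lambda\subseteq(1+4W\lambda)Q_0 .
\end{equation}
Put $\psi(\lambda)=(d+1)\,\cen(Q_\lambda)_d$.

\begin{lemma}\label{lem:expand}
As $\lambda\downarrow0$, we have $\psi(\lambda)=1+\acc(C)\lambda^q+o(\lambda^q)$.
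\end{lemma}

\begin{proof}
For $x\in\Omega$ let $V_\lambda(x)=\min\{t\ge0:x\in tQ_\lambda\}$. By linear programming duality, $V_\lambda(x)$ is the maximum of $\ip{\pi}{x}$ subject to $|\pi_i|\le1$ for $i\in I$, and to $\pi_c\le1$ and $\ip{\pi}{w_c(\lambda)}\le1$ for $c\in U$. Substitute $\pi_i=-v_i$ and $\pi_c=1-\lambda^{\lev(c)}v_c$. The constraints then define the polyhedron
\[
P=\Big\{v:\ |v_i|\le1\ (i\in I),\quad v_c\ge0,\ \ v_c\ge b_{c0}+\textstyle\sum_jb_{cj}v_j\ (c\in U)\Big\},
\]
which does not depend on $\lambda$, and
\begin{equation}\label{eq:gauge}
V_\lambda(x)=\sum_{c\in U}x_c-\min_{v\in P}\sum_{j=1}^d\lambda^{\lev(j)}v_jx_j .
\end{equation}
The minimum is attained at a vertex $v^\lambda(x)$ of $P$, which is unique for almost every $x$.

Let $\E_\lambda$ denote expectation under the density on $\Omega$ proportional to $e^{-V_\lambda}$. Writing $e^{-V_\lambda(x)}=\int_0^\infty e^{-t}\one[x\in tQ_\lambda]\,\dd t$ shows that $\E_\lambda x_d=\psi(\lambda)$. Integration by parts in $x_d\in(0,\infty)$ gives $\E_\lambda[x_d\,\partial_dV_\lambda]=1$. By \eqref{eq:gauge}, $\partial_dV_\lambda=1-\lambda^qv^\lambda_d(x)$ almost everywhere. Therefore
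\begin{equation}\label{eq:parts}
\psi(\lambda)=1+\lambda^q\,\E_\lambda[x_d\,v_d^\lambda(x)].
\end{equation}

Fix $x\in\Omega$ with no zero coordinate. Let $v^\circ\in P$ be the values of the network on the input $v_i^\circ=-\mathrm{sign}(x_i)$. Take any other $v\in P$, and consider the lowest level at which $v$ and $v^\circ$ differ. The constraints of $P$ give $(v_j-v_j^\circ)x_j\ge0$ for every $j$ at that level, with strict inequality at least once. So $v^\circ$ is better than $v$ in \eqref{eq:gauge} for all small $\lambda$. Since $P$ has finitely many vertices, $v^\lambda(x)=v^\circ$ for all small $\lambda$.

The values $v^\lambda_d(x)$ are uniformly bounded. By \eqref{eq:sandwich}, $V_\lambda(x)\to\|x\|_1$ and $V_\lambda(x)\ge\|x\|_1/3$. Under the limiting density, the input signs are uniform and independent of $x_d$, and $x_d$ has mean $1$. By dominated convergence, the expectation in \eqref{eq:parts} tends to $\acc(C)$.
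\end{proof}

\begin{lemma}\label{lem:analytic}
Let $0<r\le1/(100(d+1)W)$. On $(0,r]$, the function $\psi$ agrees with a rational function that satisfies $|\psi(\lambda)|\le5(d+1)$ on the complex disc $|\lambda|\le r$.
\end{lemma}

\begin{proof}
List the points $\pm e_i$, $e_c$ and $w_c(\lambda)$ as $z_1(\lambda),\ldots,z_{2d}(\lambda)$. Let $\varsigma_j(\lambda)=\sigma_c(\lambda)$ if $z_j=w_c$, and $\varsigma_j=1$ otherwise. Apply to the vectors $\varsigma_j\cdot(1,z_j)\in\R^{1+d}$ the map $x_0\mapsto x_0-\sum_{c\in U}x_c$, which has determinant $1$. The resulting vectors $a_j(\lambda)$ are
\[
e_0\pm e_i,\qquad e_c,\qquad e_c-\sum_{l=0}^d\lambda^{\lev(c)-\lev(l)}b_{cl}e_l .
\]
Each $a_j(\lambda)$ is a power of $\lambda$ times the image of $a_j(1)$ under $\mathrm{diag}(\lambda^{-\lev(l)})_{l=0}^d$. Triangulations of a vector configuration are preserved by invertible linear maps and positive rescalings. Hence a single family $\mathcal B$ of $(d+1)$-element index sets triangulates $Q_\lambda$ for all $\lambda\in(0,r]$. Moreover, for $B\in\mathcal B$,
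\[
|\det(a_j(\lambda))_{j\in B}|=\omega_B\lambda^{k_B}
\]
with $\omega_B>0$ and $k_B$ an integer. We have $k_B\ge0$ because the determinant is a polynomial in $\lambda$. Writing $Z(\lambda)=d!\,\vol(Q_\lambda)$, we obtain
\[
Z(\lambda)=\sum_{B\in\mathcal B}\frac{\omega_B\lambda^{k_B}}{\prod_{j\in B}\varsigma_j(\lambda)},\qquad
Z(\lambda)\psi(\lambda)=\sum_{B\in\mathcal B}\frac{\omega_B\lambda^{k_B}}{\prod_{j\in B}\varsigma_j(\lambda)}\sum_{j\in B}z_j(\lambda)_d .
\]
These formulas extend $Z$ and $\psi$ to rational functions.

For complex $|\lambda|\le r$ we have $|\prod_{j\in B}\varsigma_j^{-1}-1|\le(1-Wr)^{-(d+1)}-1\le0.02$ and $|z_j(\lambda)_d|\le2$. The polynomial $M(\lambda)=\sum_B\omega_B\lambda^{k_B}$ has nonnegative coefficients. By \eqref{eq:sandwich}, $M(0)=Z_0:=d!\,\vol(Q_0)$ and
\[
M(r)\le Z(r)/0.98\le(1+4Wr)^dZ_0/0.98\le1.1Z_0 .
\]
It follows that on the disc
\[
|Z(\lambda)-Z_0|\le M(r)-M(0)+0.02M(r)\le Z_0/2
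\]
and $|Z(\lambda)\psi(\lambda)|\le1.02\cdot1.1Z_0\cdot2(d+1)$. Dividing gives the bound.
\end{proof}

\subsection{From Centroids to Maximum Likelihood}

Under the uniform density $u_0$ on $Q_0$, the vector $(|x_1|,\ldots,|x_d|,1-\|x\|_1)$ is uniform on a simplex, and the signs of the input coordinates are independent and uniform. Hence $\E_{u_0}|x_j|=1/(d+1)$, and the centroid of $Q_0$ is $\mu_0=\frac1{d+1}\sum_{c\in U}e_c$. The $\ell_1$ ball of radius $1/(d+1)$ about $\mu_0$ lies in $Q_0$. The covariance matrix of $u_0$ is block diagonal, with blocks
\[
\frac{2\,\mathrm{Id}}{(d+1)(d+2)}\ \text{ on }I,\qquad\frac{\mathrm{Id}-\one\one^T/(d+1)}{(d+1)(d+2)}\ \text{ on }U .
\]
Its eigenvalues are at least $1/(12d^3)$.

Let $n=4m(d+1)$. The \emph{base configuration} $X^0_1,\ldots,X^0_n$ consists of $2(m+1)$ copies of each $\pm e_i$ and $4m$ copies of each $e_c$. Its mean is $\mu_0$. Put $\nu=1/(72d^3)$ and $\eta=a_1d^{-6}$, where $a_1>0$ is a sufficiently small rational absolute constant.

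\begin{lemma}[Log-linear MLE]\label{lem:linear}
Let $X_1,\ldots,X_n\in\Omega$ have mean $\mu$ and convex hull $Q\supseteq Q_0$, and suppose that $\|X_j-X_j^0\|_1\le\eta$ for all $j$. Then their MLE is a density $f_\theta\propto e^{\ip{\theta}{x}}$ on $Q$. Moreover, $\mu-\cen(Q)=H\theta$ for a symmetric matrix $H$ with eigenvalues in $[\nu,4]$.
\end{lemma}

\begin{proof}
\emph{Step 1: Choosing $\theta$.} We have $Q_0\subseteq Q\subseteq(1+\eta)Q_0$. So the uniform density on $Q$ is within total variation distance $d\eta$ of $u_0$, and $\|\cen(Q)-\mu\|_1=O(d\eta)$. If $\|\theta\|_2\le1/4$, then $f_\theta\ge u_0/6$ pointwise, and the covariance of $f_\theta$ has eigenvalues in $[\nu,4]$.

This covariance is the Hessian of the convex function $\theta\mapsto\ln\int_Qe^{\ip{\theta}{x}}\dd x-\ip{\theta}{\mu}$, whose gradient at $0$ is $\cen(Q)-\mu$. The function therefore has a minimizer $\theta$ with $\|\theta\|_2=O(d\eta/\nu)=O(d^4\eta)$. For this $\theta$, the density $f_\theta$ has mean $\mu$ and is within total variation distance $O(d^4\eta)$ of $u_0$. Integrating the Hessian from $0$ to $\theta$ gives the matrix $H$.

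It now suffices to prove that
\begin{equation}\label{eq:order}
\E_{f_\theta}h_y\ge\frac1n\sum_jy_j\qquad\text{for all }y\in\R^n .
\end{equation}
Indeed, Jensen's inequality gives $A(y)\ge\E_{f_\theta}[h_y-\ln f_\theta]$. Also $\E_{f_\theta}\ln f_\theta=\ell(f_\theta)/n$, because $\ln f_\theta$ is affine on $Q$ and the means agree. So \eqref{eq:order} implies $F(y)\ge-\ell(f_\theta)$ for all $y$, and $f_\theta$ is the MLE.

\emph{Step 2: Normalizing $y$.} Inequality \eqref{eq:order} is unaffected by positive scaling of $y$ and by subtracting $(a(X_j))_j$ for an affine function $a$. It holds for $y=0$. So we may assume that $\|y\|_\infty=1$ and that no such subtraction decreases $\|y\|_\infty$. Then
\begin{equation}\label{eq:far}
\max_j|y_j-a(X^0_j)|\ge1/2\qquad\text{for every affine }a .
\end{equation}
Otherwise $|a|\le3/2$ on $Q_0$, so the slopes of $a$ are at most $3$ in absolute value. This would give $\max_j|y_j-a(X_j)|<1/2+3\eta<1$.

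\emph{Step 3: The base configuration has slack.} Let $h^0_y$ be the tent function over $X^0$. We claim that
\begin{equation}\label{eq:slack}
\E_{u_0}h^0_y-\frac1n\sum_jy_j\ge\frac1{2n}.
\end{equation}
The left side is unchanged if we replace $y$ by $y'=(y_j-a(X_j^0))_j$ with $a$ affine. For a vertex $v$ of $Q_0$, let $\bar y'(v)$ be the largest $y'_j$ with $X_j^0=v$. We can choose $a$ so that $\bar y'(e_c)=0$ for all $c\in U$ and $\bar y'(e_i)=\bar y'(-e_i)=-t_i$ for all $i\in I$, where $\min_it_i=0$.

Represent $x\in Q_0$ using weight $|x_j|$ on $\mathrm{sign}(x_j)e_j$ for each $j$. Split the remaining weight equally between $e_i$ and $-e_i$ for an $i$ with $t_i=0$. This shows that $h^0_{y'}(x)\ge-\sum_{i\in I}t_i|x_i|$, so $\E_{u_0}h^0_{y'}\ge-\sum_it_i/(d+1)$. On the other hand,
\[
\frac1n\sum_jy'_j=-\frac{m+1}{m(d+1)}\sum_it_i-\frac1n\sum_j\big(\bar y'(X_j^0)-y'_j\big).
\]
The left side of \eqref{eq:slack} is therefore at least
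\[
\frac{1}{m(d+1)}\sum_it_i+\frac1n\sum_j\big(\bar y'(X_j^0)-y'_j\big)\ge\frac{\|y'\|_\infty}{n}.
\]
Now \eqref{eq:slack} follows from \eqref{eq:far}.

\emph{Step 4: The slack survives the perturbation.} Let $x\in Q_0$, and let $\alpha$ attain $h^0_y(x)$. Then $\sum_j\alpha_jX_j=x+z$ with $\|z\|_1\le\eta$, and $h_y(x+z)\ge h^0_y(x)$. Put $t=(d+1)\eta$ and write
\[
(1-t)x+t\mu_0=(1-t)(x+z)+t\big(\mu_0-\tfrac{1-t}{t}z\big).
\]
The last point in parentheses lies in $Q_0$. Since $h_y$ is concave and $|h_y|\le1$ on $Q$, we get $h_y((1-t)x+t\mu_0)\ge h_y^0(x)-2t$.

For $x\sim u_0$, the law of $(1-t)x+t\mu_0$ is within total variation distance $dt$ of $u_0$, hence within $O(d^4\eta)$ of $f_\theta$. Thus $\E_{f_\theta}h_y\ge\E_{u_0}h^0_y-O(d^4\eta)$. As $n\le8d^2$, this error is at most $1/(2n)$ when $a_1$ is small enough. Together with \eqref{eq:slack}, this proves \eqref{eq:order}.
\end{proof}

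Put $\kappa=a_2d^{-9}$, where $a_2>0$ is a rational constant that is sufficiently small in terms of $a_1$.

\begin{lemma}[Finding the Centroid]\label{lem:centroid}
Let $Q=\ch(Q_0\cup\{w_c\}_{c\in U})$, where the $w_c\in\Omega$ are rational and $\|w_c-e_c\|_1\le\kappa$. For $0<\beta\le\kappa$, we can compute $\cen(Q)$ within Euclidean distance $\beta$ using an oracle for $\eps$-solutions with $\eps=\Omega(\beta^2/d^7)$. The running time is polynomial in the bit length of the $w_c$ and in $\log(1/\beta)$.
\end{lemma}

\begin{proof}
Let $Y_1,\ldots,Y_{n/2}$ consist of $m+1$ copies of each $\pm e_i$ and $m$ copies of each $e_c$ and each $w_c$. Their mean $\bar Y$ satisfies $\|\bar Y-\mu_0\|_1\le\kappa$. Let $\rho=\eta/4$. Given a target mean $\mu$, put $z=\bar Y+(2/\rho)(\mu-\bar Y)$ and form the data set
\[
Y_1,\ldots,Y_{n/2},\quad(1-\rho)Y_1+\rho z,\ \ldots,\ (1-\rho)Y_{n/2}+\rho z .
\]
Its mean is $\mu$. Suppose that $\|\mu-\mu_0\|_2=O(d\kappa)$. Then $\|z-\mu_0\|_1=O(d^{3/2}\kappa/\eta)\le1/(d+1)$ by the choice of $a_2$, so $z\in Q_0$. The data therefore have convex hull $Q$, and each point is within $\ell_1$ distance $\kappa+3\rho\le\eta$ of its base point. By Lemma~\ref{lem:linear}, the MLE is $f_\theta$ with $\theta=H^{-1}(\mu-\cen(Q))$.

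Obtain an $\eps$-solution $y$ and replace each $y_j$ by $h_y(X_j)$, so that $G(y)\le\eps$. By Lemma~\ref{lem:growth}, $\|y-y^*\|_\circ\le2K\sqrt\eps$, where $K=O(d^3)$. The points $e_1,\ldots,e_d$ and $-e_1$ are in the data set, and
\[
\theta_j=h^*(e_j)-\tfrac12\big(h^*(e_1)+h^*(-e_1)\big).
\]
For a suitable $\eps=\Omega(\beta^2/d^7)$, the same differences of entries of $y$ give a vector $\tilde\theta$ with $\|\tilde\theta-\theta\|_2\le\beta/8$. We may take its entries to be dyadic, with $O(\log(d/\beta))$ bits. If the oracle has bounded error, we take coordinatewise medians over repeated calls.

Starting from $\mu_0$, iterate $\mu_{t+1}=\mu_t-\nu\tilde\theta$, where $\tilde\theta$ is computed for the target $\mu_t$. The eigenvalues of $\mathrm{Id}-\nu H^{-1}$ lie in $[0,1-\nu/4]$. Hence
\[
\|\mu_{t+1}-\cen(Q)\|_2\le(1-\nu/4)\|\mu_t-\cen(Q)\|_2+\nu\beta/8 ,
\]
and by induction
\[
\|\mu_t-\cen(Q)\|_2\le(1-\nu/4)^t\|\mu_0-\cen(Q)\|_2+\beta/2 .
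\]
Since $Q_0\subseteq Q\subseteq(1+\kappa)Q_0$, we have $\|\mu_0-\cen(Q)\|_2=O(d\kappa)$. So every iterate satisfies the assumption on $\mu$ made above. After $O(d^3\log(1/\beta))$ iterations, the error is at most $\beta$.
\end{proof}

Repeated points are not essential here. One can keep a single copy of each generating point of $Q$ and separate the other points by exponentially small moves inside $Q$. Lemma~\ref{lem:linear} still applies, and the change in the mean is absorbed by the error in $\tilde\theta$.

\subsection{Completing the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}(b)]
We may assume that $\delta\ge2^{-s-2}$, since an estimate this accurate determines $\acc(C)$ exactly. Let $r=\kappa/(4W)=s^{-O(1)}$. By \eqref{eq:sandwich}, Lemma~\ref{lem:centroid} applies to $Q_\lambda$ for every rational $\lambda\in(0,r]$.

By Lemmas~\ref{lem:expand} and~\ref{lem:analytic}, the function $\chi(\lambda)=(\psi(\lambda)-1)/\lambda^q$ is analytic on $|\lambda|\le r$, and $\chi(0)=\acc(C)$. By Cauchy's estimates for $\psi$, the $i$-th Taylor coefficient of $\chi$ is at most $5(d+1)r^{-q-i}$ in absolute value. So on $[0,r/2]$, the function $\chi$ differs from its Taylor polynomial of degree $N-1$ by at most $10(d+1)r^{-q}2^{-N}$.

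We use Richardson extrapolation at the nodes $\lambda_j=rj^2/(2N^2)$, $j\in[N]$. Every polynomial $p$ of degree less than $N$ satisfies $p(0)=\sum_j\gamma_jp(\lambda_j)$, where
\[
\gamma_j=\prod_{i\ne j}\frac{i^2}{i^2-j^2}=2(-1)^{j-1}\binom{2N}{N-j}\Big/\binom{2N}{N}.
\]
In particular $|\gamma_j|\le2$. Compute each $\cen(Q_{\lambda_j})$ within $\beta$, form the resulting estimate $\tilde\chi_j$ of $\chi(\lambda_j)$, and output $\sum_j\gamma_j\tilde\chi_j$. The error is at most
\[
2N(d+1)\Big(10\,r^{-q}2^{-N}+\beta\,(2N^2/r)^q\Big).
\]
This is at most $\delta$ for suitable $N=O(q\log(1/r)+\log(1/\delta))=\poly(s)$ and $\beta=\delta/s^{O(D)}$. Lemma~\ref{lem:centroid} then uses $\eps=\delta^2/s^{O(D)}$, and all numbers involved have $\poly(s)$ bits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
A CNF formula is a threshold circuit of depth $3$, and $\delta=2^{-m-2}$ determines its number of solutions. For this $\delta$, Theorem~\ref{thm:red}(b) has $\log(1/\eps)=\poly(s)$. Counting these solutions is $\#\mathsf{P}$-complete~\cite{Val79}, which gives the hardness and both ``only if'' statements. Conversely, a $\#\mathsf{P}$ oracle computes $\acc(C)$ exactly, so Theorem~\ref{thm:red}(a) gives both ``if'' statements.
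\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
By Theorem~\ref{thm:red}(b), an algorithm of exponent $\gamma$ estimates $\acc(C)$ for threshold circuits in time $\delta^{-2\gamma}s^{O(D)}\poly(\log(1/\delta))$. Taking $D$ constant gives (3). Taking $D=3$ and $\delta=2^{-m-2}$ gives the lower bound in (2). For the circuits of Hypothesis~\ref{hyp}, the time is $2^{\gamma m+o(m)}$ for every fixed $b$, which contradicts the hypothesis if $\gamma<1$. Exponent $1$ is attained by Theorem~\ref{thm:main}.

The remaining upper bounds follow from Theorem~\ref{thm:red}(a). For (2) we use amplitude estimation~\cite{BHMT02}, which estimates $\acc(C)$ within $\delta$, with bounded error, using $O(1/\delta)$ quantum evaluations of $C$.
\end{proof}

\section{Conclusions}

We showed that the log-concave MLE can be computed in time nearly linear in $1/\eps$, and that a polylogarithmic dependence would make $\#\mathsf{P}$ tractable. The exponent $1$ is optimal under Hypothesis~\ref{hyp}.

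Our two reductions fall short of an exact equivalence. The algorithm produces circuits of polynomial depth, while the hardness proof loses a factor $s^{O(D)}$ at depth $D$. Replacing this factor by $\poly(s)$ would show that the best exponent for the MLE is exactly half the best exponent for estimating acceptance probabilities. We have also made no attempt to optimize the polynomial in $n$ and $d$. Our hard instances have growing dimension, so they say nothing about the best running time for fixed $d$.

\end{document}
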